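\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\vac}{|0\rangle}
\newcommand{\kb}{\kappa_{\mathrm b}}
\newcommand{\al}{\alpha}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cdet}{cdet}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{\Large\bf Free generators of rectangular affine\\ $\Wc$-algebras by elimination}
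\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arakawa and Molev that the coefficients
of a column-determinant freely generate the rectangular affine $\Wc$-algebra of type $A$.
All rectangles and all levels are treated at once, using a triangular linear
system and the Poincar\'e--Birkhoff--Witt theorem.
The Kac--Wakimoto structure theorem is not needed.

\medskip

{\it Mathematics Subject Classification 2020}: 17B69

\medskip

{\it Key words}: affine W-algebra, BRST differential, Lax operator
\end{abstract}

\section{Introduction}

Quantized Drinfeld--Sokolov reduction attaches a vertex algebra $\Wc^k(\g,f)$ to a
reductive Lie algebra $\g$, a nilpotent element $f\in\g$ and a level $k\in\CC$; see \cite{ff}
for principal $f$ and \cite{bt}, \cite{krw}, \cite{kw} for other nilpotent elements.
Suppose that $\g=\gl_N$ and that $f$ has $n$ Jordan blocks of size $l$.
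Arakawa and Molev \cite[Theorem~3.1]{am} showed that $\Wc^k(\g,f)$ is then freely generated
by the coefficients of a column-determinant. Their theorem extends the construction of
Fateev and Lukyanov \cite{fl}, and its counterpart for finite $\Wc$-algebras is in \cite{bk}.

The proof in \cite{am} has three stages. For $n=1$, the determinant is shown to be killed by
the BRST differential $Q$ through an inductive calculation with its minors in a non-associative
algebra. This calculation is then transferred to general $n$ from a second complex at a shifted
level. Finally, free generation is deduced from the structure theorem of Kac and Wakimoto
\cite[Theorem~4.1]{kw}, which rests on a computation of the whole BRST cohomology.
Related determinant calculations were later made for superalgebras and centralizers in
\cite{m}, \cite{mrs} and \cite{u}. Another description of $\Wc$-algebras, by
Wakimoto modules and screening operators, is given in \cite{g}.

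In this paper we replace the three stages by two elementary arguments.
First, the determinant results from eliminating the unknowns in a triangular system with
an operator matrix $L$. On the solution, $Q$ changes $L$ by its commutator with a strictly
triangular matrix, and back substitution shows that $Q$ kills the determinant.
Second, the leading term of any element of the $\Wc$-algebra is built from the centralizer
of $f$ alone, and monomials in the coefficients of the determinant already give all such terms.
The only fact about $\Wc$-algebras that we quote is the standard presentation of the
reduced BRST complex, which is also needed to state the theorem.

Both arguments have precedents. The gauge invariance of elimination is the classical
idea of Drinfeld and Sokolov \cite{ds}. In terms of quasideterminants, it appears for
classical affine and for finite $\Wc$-algebras in \cite{dkv1}, \cite{dkv2} and \cite{dg}.
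Our observation is that Lemma~\ref{lem:lax} lets it run unchanged in the quantum affine case.
For $n=1$, the identity $w=0$ in our proof is the formula for minors obtained
inductively in \cite{am}. The splitting of $Q$ in Lemma~\ref{lem:top} comes from
\cite{ff}, \cite{bt} and \cite{kw}. We need only the kernel of its leading part, since
the cocycles are given explicitly and their existence does not have to be proved.

\section{The BRST complex}

Let $\g=\gl_N$ with $N=nl$. We view its elements as $l\times l$ arrays of $n\times n$ blocks,
so that the index $a\in\{1,\dots,N\}$ belongs to the block $\bar a=\lceil a/n\rceil$.
In terms of the matrix units, put
\[
\fb=\langle e_{ba}\mid \bar a\le\bar b\rangle,\qquad
\fm=\langle e_{ba}\mid \bar a<\bar b\rangle,\qquad
\fl=\langle e_{ba}\mid \bar a=\bar b\rangle,\qquad
\fn=\langle e_{ab}\mid \bar a<\bar b\rangle,
\]
and let $\pi_\fb$, $\pi_\fn$ be the projections for $\g=\fb\oplus\fn$. Fix any $k\in\CC$ and set
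\[
f=\sum_{a=1}^{N-n}e_{a+n,\,a},\qquad \al=k+n(l-1),\qquad
\kappa(x,y)=k\Big(\tr xy-\frac1N\tr x\,\tr y\Big).
\]
Adding to $\kappa$ half the difference of the Killing forms of $\g$ and of $\fl=\fb/\fm$
gives the form
\begin{equation}\label{form}
\kb(x,y)=\sum_{i=1}^l\big(\al\tr x_iy_i+\tr x_i\,\tr y_i\big)-\frac{k+N}{N}\tr x\,\tr y
\end{equation}
on $\fb$, where $x_i$ and $y_i$ are the diagonal blocks of $x$ and $y$.

Let $\fa$ be the Lie superalgebra with even part $\fb$ and odd part
$\{\psi_y\mid y\in\fm\}\cong\fm$, where $[x,\psi_y]=\psi_{[x,y]}$ and $[\psi_y,\psi_{y'}]=0$.
Write $\psi_{ba}=\psi_{e_{ba}}$ if $\bar a<\bar b$, and $\psi_{ba}=0$ otherwise.
Extend $\kb$ by zero to $\fa$, and let $V^k(\fb)\subset V^k(\fa)$ be the corresponding
universal affine vertex (super)algebras \cite{k}. Thus $V^k(\fa)$ is the free
$\U(t^{-1}\fa[t^{-1}])$-module generated by $\vac$, with
\[
\big[x[m],y[m']\big]=[x,y][m+m']+m\,\delta_{m,-m'}\,\kb(x,y),\qquad
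x[m]\vac=0\quad\text{for } m\ge0 .
\]
We identify $x\in\fa$ with $x[-1]\vac$, so that $x_{(m)}=x[m]$ for both even and odd $x$.
The translation operator $D$ satisfies $D\vac=0$ and $[D,x[m]]=-m\,x[m-1]$.

The $\Wc$-algebra is the zeroth cohomology of the BRST complex. Removing a tensor factor with
cohomology $\CC$ leaves the complex $(V^k(\fa),Q)$, graded by the number of odd factors;
see \cite[(2.5), (2.6) and (4.5)]{kw}.\footnote{These formulas are stated for simple Lie
(super)algebras. Passing from $\mathfrak{sl}_N$ to $\gl_N$ adds a commutative tensor factor,
generated by the identity matrix, on which $Q$ vanishes.}
So, as in \cite{am},
\[
\Wc^k(\g,f)=\{u\in V^k(\fb)\mid Qu=0\}.
\]
Here $Q$ is an odd derivation: it kills $\vac$, commutes with $D$ and satisfies
$[Q,u_{(m)}]=(Qu)_{(m)}$. Its value on $x\in\fb$ is given by the general formula
\cite[(2.6)]{kw}, which reads
\begin{equation}\label{kw}
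Qx=\psi_{[f,x]}-\sum_{\bar c<\bar d}\psi_{dc}[-1]\,\pi_\fb[x,e_{cd}]
+\sum_{\bar c<\bar d}\Big(\kappa(x,e_{cd})+\tr_\fn(\pi_\fn\ad x\,\ad e_{cd})\Big)D\psi_{dc}.
\end{equation}

Let us evaluate this for $x=e_{ba}$ with $i=\bar a\le j=\bar b$. By comparing weights, only
$(c,d)=(a,b)$ can contribute to the last sum, and this requires $i<j$. In that case
$[e_{ba},[e_{ab},e_{cd}]]=(\delta_{cb}+\delta_{da})\,e_{cd}$ for all $e_{cd}\in\fn$, so the
trace equals $n(l-j)+n(i-1)$. The first sum contains the $n(j-i)$ terms
\[
\psi_{bc}[-1]\,e_{ca}=e_{ca}[-1]\,\psi_{bc}+D\psi_{ba},\qquad i\le\bar c<j.
\]
Since $k+n(l-j)+n(i-1)+n(j-i)=\al$, we obtain
\begin{equation}\label{Q}
Qe_{ba}=\psi_{[f,e_{ba}]}+\al\,D\psi_{ba}
+\sum_{i\le\bar c<j}e_{ca}[-1]\,\psi_{bc}-\sum_{i<\bar c\le j}\psi_{ca}[-1]\,e_{bc}.
\end{equation}

We draw two consequences from \eqref{Q}. For the first, take a variable $z$ and define
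$N\times N$ matrices $E$, $\Psi$ and $L$, whose entries are $\CC[z]$-linear operators on
$V^k(\fa)[z]$, by
\[
E_{ab}=(\pi_\fb\, e_{ba})[-1],\qquad \Psi_{ab}=\psi_{ba}[-1],\qquad L=(z+\al D)\,I_N+E-f .
\]
In the last formula $f$ is a matrix of scalars. For $0\le j\le l$, let $V_j$ be the vertex
subalgebra generated by the $e_{dc}$ with $j<\bar c\le\bar d$. In particular,
$V_0=V^k(\fb)$ and $V_l=\CC\vac$.

\begin{lem}\label{lem:lax}
For all $a$ and $b$, the operators $[Q,L_{ab}]$ and $(L\Psi-\Psi L)_{ab}$ agree on
$V_{\bar b}[z]$.
\end{lem}

\begin{proof}
If $\bar a>\bar b$, both operators are zero. Otherwise $[Q,L_{ab}]=(Qe_{ba})_{(-1)}$, while
\[
(L\Psi-\Psi L)_{ab}=\psi_{[f,e_{ba}]}[-1]+\al\,\psi_{ba}[-2]+(E\Psi-\Psi E)_{ab}.
\]
If $x,y\in\fa$ and one of them is even, the definition of the normally ordered product gives
\[
(x[-1]\,y)_{(-1)}=x[-1]\,y[-1]+\sum_{m\ge0}\big(x[-m-2]\,y[m]+y[-m-2]\,x[m]\big).
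\]
By \eqref{Q}, the two operators therefore differ only by the sums over $m\ge0$ which arise
from the quadratic terms of \eqref{Q}.

All indices in these terms lie in the first $j=\bar b$ blocks. Suppose that $x\in\fa$ is
supported in those blocks and is either odd or a traceless element of $\fb$. Then $x$ commutes
with the generators of $V_j$ and is orthogonal to them by \eqref{form}, so $x[m]\,V_j=0$ for
$m\ge0$. This disposes of every factor except $e_{aa}$ and $e_{bb}$. Together these contribute
\[
\sum_{m\ge0}\psi_{ba}[-m-2]\,(e_{aa}-e_{bb})[m],
\]
which also vanishes on $V_j$ because $e_{aa}-e_{bb}$ is traceless.
\end{proof}

For the second consequence, give $e_{ba}[m]$ and $\psi_{ba}[m]$ the {\em degree}
$\bar b-\bar a$, and give $\vac$ degree $0$. Since $\kb$ involves only diagonal blocks, this
grades $V^k(\fa)$ by nonnegative integers. Degrees add under all products $u_{(m)}u'$, and
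$D$ preserves them. The {\em leading term} of a nonzero vector is its component of highest degree.

Under the block decomposition $\g=\gl_l\otimes\gl_n$ we have $f=J\otimes I_n$, where
$J=\sum_{i<l} e_{i+1,\,i}$. The matrices commuting with $J$ are the polynomials in $J$.
Hence the centralizer $\g^f$ lies in $\fb$ and has the basis
\[
F^{(r)}_{pq}=J^{\,r-1}\otimes e_{qp},\qquad 1\le r\le l,\quad 1\le p,q\le n,
\]
where $F^{(r)}_{pq}$ has degree $r-1$. Put $V^k(\g^f)=\U(t^{-1}\g^f[t^{-1}])\vac$.

\begin{lem}\label{lem:top}
The leading term $u$ of a nonzero element of $\Wc^k(\g,f)$ lies in $V^k(\g^f)$.
\end{lem}

\begin{proof}
The derivation $Q_f=\psi_f[0]$ raises degrees by $1$ and satisfies
$[Q_f,x[m]]=\psi_{[f,x]}[m]$ for $x\in\fb$. By \eqref{Q}, the derivation $Q-Q_f$ preserves
degrees on $\fb$, and hence on $V^k(\fb)$. It follows that $Q_f\,u=0$.

Let $y_1,y_2,\dots$ be a basis of a complement to $t^{-1}\g^f[t^{-1}]$ in $t^{-1}\fb[t^{-1}]$.
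The odd elements $\eta_s=[Q_f,y_s]$ of $t^{-1}\fa[t^{-1}]$ are linearly independent.
Let $P\in \mathrm S^h(t^{-1}\fb[t^{-1}])$ be the symbol of $u$ for the
Poincar\'e--Birkhoff--Witt filtration. Taking the image of $Q_f\,u=0$ in the supersymmetric
power $\mathrm S^h(t^{-1}\fa[t^{-1}])$, we get
\[
\sum_s\eta_s\,\frac{\partial P}{\partial y_s}=0 .
\]
So $P$ does not involve the $y_s$, and it is the symbol of some $u'\in V^k(\g^f)$.
As $Q_f\,u'=0$, the vector $u-u'$ is again killed by $Q_f$, and we conclude by induction on $h$.
\end{proof}

\section{Rectangular $\Wc$-algebras}

Denote the $n\times n$ blocks of $E$ and $L$ by $E^{ij}$ and $L^{ij}$, and consider the
$l\times l$ matrix with entries $B_{ji}=L^{ij}$,
\[
B=\begin{bmatrix}
z+\al D+E^{11}&-1&\cdots&0\\[0.3em]
E^{12}&z+\al D+E^{22}&\ddots&\vdots\\[0.3em]
\vdots&\vdots&\ddots&-1\\[0.3em]
E^{1l}&E^{2l}&\cdots&z+\al D+E^{ll}
\end{bmatrix}.
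\]
Its column-determinant $\cdet B=\sum_\sigma\sgn\sigma\cdot B_{\sigma(1)1}\cdots B_{\sigma(l)l}$
is an $n\times n$ matrix of operators. Define $W^{(r)}_{pq}\in V^k(\fb)$ by
\[
(\cdet B)_{pq}\,\vac=\sum_{r=0}^l W^{(r)}_{pq}\,z^{\,l-r}.
\]
These are exactly the elements of \cite[Sec.~3]{am}. Indeed, $E^{ij}$ is the matrix denoted there
by $\mathcal T(e_{ji}[-1])$, and $z+\al D$ has the same commutators with the modes as the symbol
$\al\tau$ used there. Once the powers of $z+\al D$ are moved to the right, they act on $\vac$ as
powers of $z$. The variable $z$ also keeps the definition meaningful when $\al=0$.

\begin{thm}[Arakawa--Molev]\label{thm:main}
For every $k\in\CC$, the elements $W^{(r)}_{pq}$ with $1\le r\le l$ and $1\le p,q\le n$ lie in
$\Wc^k(\g,f)$ and generate it freely. That is, for any total order on the operators
$(W^{(r)}_{pq})_{(-m)}$ with $m\ge1$, the ordered monomials in them, applied to $\vac$, form a
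basis of $\Wc^k(\g,f)$.
\end{thm}

The Miura map $\nu:\Wc^k(\g,f)\to V^k(\fl)$ comes from the quotient $\fb\to\fb/\fm=\fl$.
Passing to this quotient makes $B$ triangular, so we recover \cite[Corollary~3.2]{am} and,
for $n=1$, the formula of \cite{fl}.

\begin{cor}
The images of the generators are given by
\[
\sum_{r=0}^l\nu(W^{(r)}_{pq})\,z^{\,l-r}
=\Big((z+\al D+E^{11})\cdots(z+\al D+E^{ll})\Big)_{pq}\vac .
\]
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $n\times n$ matrices $v_l,\dots,v_0$ with entries in $V^k(\fb)[z]$ by
\begin{equation}\label{rec}
v_l=I_n\vac,\qquad v_{i-1}=\sum_{j\ge i}L^{ij}\,v_j .
\end{equation}
This is the first-column expansion for the lower right corners of $B$, so $v_0=(\cdet B)\vac$.
For the block column $v$ with components $v_1,\dots,v_l$, the recursion says that
\[
Lv=(v_0,0,\dots,0),
\]
where we write block columns as lists. The entries of $v_j$ lie in $V_j[z]$ by \eqref{rec}.
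Hence Lemma~\ref{lem:lax} gives $QLv-LQv=L\Psi v-\Psi Lv$. Putting $w=(Q+\Psi)v$, we get
\[
Lw=(Q+\Psi)Lv=(Qv_0,0,\dots,0),
\]
because the first block column of $\Psi$ is zero. The last block row of $\Psi$ is also zero,
so $w_l=Qv_l=0$. The rows $i=l,\dots,2$ of the system read $w_{i-1}=\sum_{j\ge i}L^{ij}w_j$,
and so $w=0$. The first row now gives $Qv_0=0$. Thus all the $W^{(r)}_{pq}$, and all monomials
in their modes applied to $\vac$, lie in $\Wc^k(\g,f)$.

Next we find the leading terms. By \eqref{rec}, $v_0$ is the sum of the products
$L^{i_1j_1}\cdots L^{i_sj_s}\vac$ over all ways of cutting $1,\dots,l$ into consecutive
intervals $[i_1,j_1],\dots,[i_s,j_s]$. The coefficients of such a product have degree $l-s$.
To obtain $z^{\,l-r}$ with $r\ge1$, we must take the summand $z$ from $l-r$ factors of the form
$L^{ii}$, and at least one further factor must cover the other $r$ indices. The degree is highest
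when there is exactly one further factor. So the leading term of $W^{(r)}_{pq}$ is
\[
\sum_{i=1}^{l-r+1}(E^{\,i,\,i+r-1})_{pq}\,\vac=F^{(r)}_{pq}.
\]
Consequently, the leading terms of the ordered monomials in the theorem are the corresponding
ordered monomials in the $F^{(r)}_{pq}[-m]$ applied to $\vac$. These form a basis of $V^k(\g^f)$
by the Poincar\'e--Birkhoff--Witt theorem, so the monomials in the theorem are linearly
independent. By Lemma~\ref{lem:top}, the leading term of any nonzero element of $\Wc^k(\g,f)$
can be cancelled by subtracting a linear combination of them. Induction on the degree
shows that they span $\Wc^k(\g,f)$.
\end{proof}

\begin{remark}
In \cite{kw} the $\Wc$-algebra is defined as the total cohomology. The argument of
Lemma~\ref{lem:top} also shows that this makes no difference. Since
$\dim\fb-\dim\fm=\dim\g^f$, the $\eta_s$ form a basis of the odd part of $t^{-1}\fa[t^{-1}]$,
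and $Q_f$ acts on symbols as the de~Rham differential in the variables $y_s$.
By the Poincar\'e lemma and induction on $h$, the differential $Q_f$ has no higher cohomology.
The operator $Q-Q_f$ preserves degrees on the odd generators as well \cite[(4.3)]{kw}.
So the leading term of a higher $Q$-cocycle has the form $Q_f\,u$ with $u$ homogeneous, and
subtracting $Qu$ removes it. By induction on the degree, the cocycle is a coboundary.
\end{remark}

\begin{example}
Let $l=2$, with $n$ arbitrary, so that $\al=k+n$. Write $X'=[D,X]$, and understand all
products below as applied to $\vac$. The generators are the entries of the matrices
\[
W^{(1)}=E^{11}+E^{22},\qquad W^{(2)}=E^{11}E^{22}+E^{12}+\al\,(E^{22})'.
\]
The matrix $\Psi$ has a single nonzero block $\Phi$, and \eqref{Q} becomes
\[
QE^{11}=\Phi,\qquad QE^{22}=-\Phi,\qquad QE^{12}=E^{11}\Phi-\Phi E^{22}+\al\,\Phi'.
\]
Hence $QW^{(1)}=0$ and
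\[
QW^{(2)}=(\Phi E^{22}-E^{11}\Phi)+(E^{11}\Phi-\Phi E^{22}+\al\,\Phi')-\al\,\Phi'=0 .
\]
\end{example}

\end{document}
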